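\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Mh}{M_{1/2}}
\newcommand{\Ms}{M_{\rm string}}
\begin{document}

\title{Optimal Upper Bounds on the Mass of\\ New Gauge Bosons from String Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how heavy the lightest new neutral gauge boson can be when extra
$U(1)'$ symmetries are broken radiatively, away from flat directions. For one
$U(1)'$ and one singlet, Cveti\v c and Langacker found its mass to be of the
order of the soft supersymmetry breaking scale. We replace this estimate by
inequalities valid for any number of $U(1)'$ factors, singlets and exotic
particles, and for any charges. If the soft terms obey the string sum rule, then
for an arbitrary cubic superpotential $M_{Z'}\le\sqrt2\,(1+\xi/2)|\Mh|$. Here
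$\Mh$ is the unified gaugino mass, and $\xi$ is fixed by the low energy gauge
couplings ($\xi\simeq2.2$ for color triplet exotics). A refined form of this
bound is attained at finite Yukawa coupling. For the usual top, Higgs and exotic
couplings we also treat independent $m_0$, $A_0$ and $\Mh$. That bound reduces
to $M_{Z'}\le2m_0$ for $A_0=\Mh=0$, and the factor 2 cannot be lowered. The
results hold for one-loop running and the tree level potential.
\end{abstract}

\section{Introduction}

Additional neutral gauge bosons $Z'$ are among the most common low energy
remnants of string constructions \cite{review}. The limits on their masses have
risen by an order of magnitude in thirty years. Dilepton searches now require
$M_{Z'}>4.5$ TeV for the $Z_\psi$ of $E_6$, and $M_{Z'}>5.1$ TeV for a boson
with the couplings of the $Z$, assuming decays into ordinary fermions
\cite{atlas}. To learn what such limits mean for a class of theories, one needs
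to know how heavy the $Z'$ can be in that class.

In supersymmetric string models the $U(1)'$ breaking scale is calculable from
the soft terms. Cveti\v c and Langacker \cite{CL,CLlong} showed that Yukawa
couplings of order one to exotic particles can drive the mass-square of a
standard model (SM) singlet negative (see also \cite{SY}). They found two
outcomes. If one singlet condenses, $M_{Z'}$ is of the order of the soft masses.
If singlets of opposite charge condense along a flat direction, it lies at an
intermediate scale.

Later work made the first outcome quantitative in particular models. For one
singlet with a large vacuum expectation value (VEV) one has
$M_{Z'}^2\simeq-2m_S^2$ \cite{CDEEL,KM}. The running of $m_S^2$ has been solved
exactly for one type of exotic coupling \cite{inter}, and numerically for more
complete spectra \cite{CDEEL,CHL5,cE6}. The fine tuning associated with a heavy
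$Z'$ has also been studied \cite{AHW}. On the other hand, the scale of the
second outcome can lie almost anywhere above a TeV \cite{inter}, and an almost
flat direction gives an arbitrarily heavy $Z'$ \cite{ELL}.

These results leave open how large $M_{Z'}$ can be without a flat direction. A
string vacuum may contain several $U(1)'$ factors and many coupled exotic
fields. One might expect a large exotic multiplicity, a chain of Yukawa
couplings, or unusual charges to raise all the $Z'$ masses far above the soft
scale. We know of no earlier bound which excludes this.

Our main conclusion is that it cannot happen. Let $M_{Z'}$ be the mass of the
lightest massive new gauge boson. If the soft terms satisfy the string sum rule
recalled in Section~\ref{sec:features}, then for every cubic superpotential
\begin{equation}
M_{Z'}^2\le 2\kappa\left(1+\frac{\xi}{2}\right)^2|\Mh|^2-2\min_S m_S^2(\Ms),
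\qquad \kappa=\frac{n}{n+4}<1,
\label{main}
\end{equation}
up to terms of order $M_Z^2$. Here $n$ is the largest number of chiral
superfields which acquire mass from one singlet, and $\xi$, defined in
(\ref{xi}), involves no Yukawa coupling. The bound applies to any isolated
minimum in which the singlets are stabilized by $D$ terms, and it is optimal.

Three known ingredients enter. They are the sum rule \cite{BIMS}, the solution
of the renormalization group equations (RGE's) which it permits \cite{CJO}, and
the Riccati equation behind the quasi-fixed point of a single Yukawa coupling
\cite{Hill}. The new steps are a charge-independent bound on the spectrum of
several $Z'$ bosons, and bounds on the negative soft masses which are uniform in
the matter content and the Yukawa couplings.

Section~\ref{sec:features} lists the assumptions. In Section~\ref{sec:scen} we
first bound $M_{Z'}$ by the low energy soft masses. We then bound those masses
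by the string scale parameters, both for arbitrary Yukawa couplings and for
arbitrary universal soft terms, and show how flat directions escape. We conclude
in Section~\ref{sec:concl}. The Appendix contains the RGE's and verifies their
solution.

\section{Features of the Models}
\label{sec:features}

Below $\Ms$ the gauge group contains the SM group, any number of additional
$U(1)$'s, and possibly a non-Abelian shadow sector. All anomalies cancel,
including the gravitational ones. The superpotential and the soft potential are
\begin{equation}
W=\tfrac16Y^{ijk}\phi_i\phi_j\phi_k,\qquad
V_{\rm soft}=(m^2)^i{}_j\,\phi^{*j}\phi_i+
\left(\tfrac16h^{ijk}\phi_i\phi_j\phi_k+{\rm h.c.}\right).
\end{equation}
The gauginos have a common mass $\Mh$ at $\Ms$. The only fields with VEV's are
the Higgs doublets and a set of SM singlets $S_i$ without non-Abelian charges.
As in \cite{CL,CLlong}, we run the parameters at one loop down to a common scale
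$\mu$ and minimize the tree level potential there.

We use the variable
\begin{equation}
t=\frac{1}{8\pi^2}\ln\frac{\Ms}{\mu},
\end{equation}
and denote $\partial_t$ by a dot. The gauge couplings obey
$g_a^{-2}(t)=g_a^{-2}(0)+b_at$. For the Abelian factors, hypercharge included,
this is a matrix equation with $b_{ab}=\Tr Q_aQ_b$. We choose generators which
diagonalize both $g^{-2}(0)$ and $b$, so kinetic mixing is fully accounted for.
The Abelian couplings of a field $\phi$ then form a vector $q_\phi$ with
components $g_aQ_{a\phi}$.

The anomalous dimension matrix is $\gamma/16\pi^2$, with
\begin{equation}
\gamma=\Gamma-c,\qquad \Gamma^i{}_j=\tfrac12Y^{ikl}Y^*_{jkl},\qquad
c_\phi=2\sum_ag_a^2C_a(\phi).
\end{equation}
The $C_a$ are the Casimir invariants, and the Abelian factors contribute
$2|q_\phi|^2$ to $c_\phi$. We define
\begin{equation}
\xi=t\,\max\,(c_S+c_k+c_l).
\label{xi}
\end{equation}
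The maximum is over the nonzero couplings $Y^{Skl}$ of the condensing singlets,
and the gauge couplings are evaluated at the low scale $\mu$.

For the soft terms we will mostly assume the sum rule
\begin{equation}
h^{ijk}=-\Mh Y^{ijk},\qquad m_i^2+m_j^2+m_k^2=|\Mh|^2\quad
\mbox{whenever } Y^{ijk}\ne0,
\label{sumrule}
\end{equation}
at $\Ms$. It holds for dilaton dominated supersymmetry breaking, where
$m_i^2=m_{3/2}^2=|\Mh|^2/3$ \cite{KL}. Brignole, Ib\'a\~nez, Mu\~noz and Scheich
\cite{BIMS} showed that at string tree level it holds for every cubic coupling
of a $Z_2\times Z_2$ orbifold, whatever the goldstino direction among the
dilaton and moduli, with $|\Mh|\le\sqrt3\,m_{3/2}$. These are the constructions
on which \cite{CLlong} is based. Effective couplings induced by string scale
VEV's need not obey (\ref{sumrule}), so we treat it as a hypothesis.

Finally, we take $\Tr(Q_am^2)=0$ at $\Ms$. This is automatic for universal
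masses, and it is preserved by the one-loop running.

\section{$U(1)'$ Symmetry Breaking and the $Z'$ Mass}
\label{sec:scen}

\subsection{Symmetry Breaking Due to Any Number of Singlets}
\label{sec:low}

Suppose first that no term of $W$ contains two of the $S_i$, and neglect the
doublet VEV's. We return to both points below. In a basis where $m^2(\mu)$ is
diagonal,
\begin{equation}
V=\sum_im_i^2z_i+\tfrac12|D|^2,\qquad D=\sum_iq_iz_i,\qquad z_i=|S_i|^2\ge0 .
\label{V}
\end{equation}
There are exactly two possibilities.
\begin{itemize}
\item (i): Some $z\ge0$ has $D=0$ and $\sum_i m_i^2z_i<0$.

The potential then runs away along a flat direction. This is the intermediate
scale scenario of \cite{CL,inter}.

\item (ii): There is no such $z$.

By Farkas' lemma there is a vector $d$ with $m_i^2+q_i\cdot d\ge0$ for all $i$.
Then
\[
V=\sum_i(m_i^2+q_i\cdot d)z_i+\tfrac12|D-d|^2-\tfrac12|d|^2
\]
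is bounded below. A quadratic function which is bounded below on a polyhedron
attains its minimum \cite{FW}. The minimum is away from the origin as soon as
some $m_i^2$ is negative.
\end{itemize}

Consider case (ii). Let $i=1,\dots,r$ label the singlets with
$s_i\equiv|\langle S_i\rangle|\ne0$, and put $\sigma_i=-m_i^2$ and
$\sigma=\max_i\sigma_i$. The minimum satisfies
\begin{equation}
q_i\cdot D=\sigma_i .
\label{stat}
\end{equation}

At a minimum which is isolated up to phases, the $q_i$ are linearly independent.
Indeed, if $\sum_i w_iq_i=0$, then (\ref{stat}) gives $\sum_i w_i\sigma_i=0$, so
$V$ is constant along $z+\epsilon w$. In that degenerate situation one can follow
the line until a VEV vanishes. Repeating the step leads to a minimum of the same
energy with independent charges, to which our bounds apply.

Let $B$ be the matrix with entries $B_{ia}=\sqrt2\,s_iq_{ia}$. The gauge boson
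mass-square matrix is $2\sum_is_i^2q_iq_i^T=B^TB$. Its nonzero eigenvalues are
those of the positive definite $r\times r$ matrix
\begin{equation}
R=BB^T,\qquad R_{ij}=2s_is_j\,q_i\cdot q_j .
\end{equation}
By (\ref{stat}), the action of $R$ on the vector of VEV's does not involve the
charges:
\begin{equation}
(Rs)_i=2s_i\,q_i\cdot D=2\sigma_is_i .
\label{Rs}
\end{equation}
The lowest eigenvalue is at most $s^TRs/s^Ts$. Therefore
\begin{equation}
M_{Z'}^2\le2\,\frac{\sum_i\sigma_is_i^2}{\sum_is_i^2}\le2\sigma .
\label{low}
\end{equation}
This holds for any number of $U(1)$'s, any charges and any kinetic mixing. For
$r=1$ it is the known equality \cite{CDEEL,KM}.

One can also locate an eigenvalue from both sides. With
$\sigma_-=\min_i\sigma_i$, (\ref{Rs}) gives
\[
s^T(R-2\sigma_-)(R-2\sigma)s=4\sum_is_i^2(\sigma_i-\sigma_-)(\sigma_i-\sigma)\le0 .
\]
Some $Z'$ thus has a mass-square between $2\sigma_-$ and $2\sigma$. This last
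step is Collatz's inclusion argument \cite{Collatz}.

No bound like (\ref{low}) exists for the second lightest $Z'$. Take two singlets
with $q_\pm=(\pm g,\epsilon)$ and equal $\sigma_i$. Then
$s_\pm^2=\sigma/2\epsilon^2$, and the mass-squares are $2\sigma$ and
$2\sigma g^2/\epsilon^2$. As $\epsilon\to0$ the VEV's and one of the masses
diverge, while the other mass stays fixed.

The doublet VEV's, with $v^2=v_u^2+v_d^2$, give small corrections for
$v\ll s_i$. They add a vector $D_H={\cal O}(v^2)$ to $D$, and there may be a
coupling $\lambda_iS_iH_uH_d$ with soft parameter $A_\lambda$. The singlet part
of $D$ still obeys (\ref{stat}) if $\sigma_i$ is replaced by
$\sigma_i+\delta_i$, where
\[
\delta_i\le|q_i\cdot D_H|+|\lambda_iA_\lambda|\,v^2/2s_i .
\]
The doublets also add a non-negative matrix ${\cal M}_H^2={\cal O}(M_Z^2)$ to
$B^TB$, which raises each eigenvalue by at most its trace. For independent $q_i$
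we obtain $M_{Z'}^2\le2\max_i(\sigma_i+\delta_i)+\Tr{\cal M}_H^2$. We omit these
${\cal O}(v^2)$ terms from now on.

\subsection{Radiative Breaking Due to Arbitrary Yukawa Couplings}
\label{sec:yuk}

It remains to bound $\sigma$. With the boundary conditions (\ref{sumrule}), the
soft masses are
\begin{equation}
m^2(t)=m^2(0)-|\Mh|^2\,\partial_t(t^2\gamma).
\label{sol}
\end{equation}
Choi, Jeong and Okumura \cite{CJO} obtained this for diagonal $\gamma$. We need
it for general matrices, and verify it in the Appendix.

Fix a singlet $S$, and let $P$ be the symmetric matrix $P^{kl}=Y^{Skl}$. Its
rank is the number of superfields made massive by $\langle S\rangle$, and so is
at most $n$. Note that $\Tr PP^\dagger=2\Gamma_{SS}$. The RGE for $Y$ gives
\begin{equation}
\dot\Gamma_{SS}=-(\Gamma^2)_{SS}-\Tr(\Gamma PP^\dagger)
+\tfrac12\sum_{kl}(c_S+c_k+c_l)|P^{kl}|^2 .
\label{Gdot}
\end{equation}
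Since $\Gamma$ is Hermitian, $(\Gamma^2)_{SS}\ge\Gamma_{SS}^2$. By (\ref{xi}),
the last term is at most $\xi\Gamma_{SS}/t$.

For the middle term, observe that
$\Gamma^k{}_m=\frac12\sum_{pq}Y^{kpq}Y^*_{mpq}$ is a sum of non-negative
matrices, one for each pair $(p,q)$. Keep only the pairs with $p=S$ or $q=S$.
Because $Y^{kSS}=0$, this gives $\Gamma\ge PP^\dagger$. The Cauchy--Schwarz
inequality then yields
\[
\Tr(\Gamma PP^\dagger)\ge\Tr\left[(PP^\dagger)^2\right]
\ge\frac{(\Tr PP^\dagger)^2}{n}=\frac4n\,\Gamma_{SS}^2 .
\]
In terms of $x=t\,\Gamma_{SS}$ and $\kappa=n/(n+4)$ we have shown that
\begin{equation}
t^2\dot\Gamma_{SS}\le\xi x-\frac{x^2}{\kappa}.
\label{ric}
\end{equation}
If $W$ does contain terms quadratic in $S$, one still has
$\Tr(\Gamma PP^\dagger)\ge0$, and (\ref{ric}) holds with $\kappa=1$.

Now insert (\ref{ric}) into (\ref{sol}). Using
$\partial_t(t^2\Gamma_{SS})=2x+t^2\dot\Gamma_{SS}$ and completing the square,
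\begin{equation}
-m_S^2(t)\le|\Mh|^2\left[\kappa\Big(1+\frac\xi2\Big)^2
-\frac{(x-x_*)^2}{\kappa}-\partial_t(t^2c_S)\right]-m_S^2(0),
\qquad x_*=\kappa\Big(1+\frac\xi2\Big).
\label{soft}
\end{equation}
The singlet's own gauge term $\partial_t(t^2c_S)$ is non-negative, because
$\partial_t(tg_a^2)=g_a^4/g_a^2(0)>0$. Dropping it together with the square, and
using (\ref{low}), we obtain (\ref{main}).

The physical reason for the bound is that large Yukawa couplings damp
themselves. Adding exotics drives $m_S^2$ down faster at first, but it also
shortens the range of scales over which the couplings remain large.

The bound cannot be improved. Let one singlet couple as
$W=yS\sum_{\alpha=1}^NE_\alpha\bar E_\alpha$ to identical exotic pairs with no
other Yukawa couplings. Here $N$ counts gauge components, so $n=2N$. Spectator
fields which cancel anomalies enter only through the $b_a$. Every inequality
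leading to (\ref{soft}) is now an equality, and so is (\ref{low}). With
${\cal G}=c_S+c_E+c_{\bar E}$, the solution of (\ref{Gdot}) is
\begin{equation}
\frac1{\Gamma_{SS}(t)}=\frac{e^{-\int_0^t{\cal G}}}{Ny^2(0)}
+\frac1\kappa\int_0^tdt'\,e^{-\int_{t'}^t{\cal G}} .
\label{single}
\end{equation}

Suppose that none of the gauge factors in ${\cal G}$ is asymptotically free.
Then ${\cal G}$ does not increase with $t$, and the integral over $t'$ is at
most $t(1-e^{-\xi})/\xi$. As $y(0)$ varies, $x$ takes every value between $0$
and $\kappa\xi/(1-e^{-\xi})$. This range contains $x_*$, since
\[
\frac{\xi}{1-e^{-\xi}}=\frac\xi2+\frac\xi2\coth\frac\xi2>1+\frac\xi2 .
\]
For every $N$, the maximum of the right side of (\ref{soft}) is therefore
attained at a finite Yukawa coupling. The resulting $M_{Z'}^2$ differs from
(\ref{main}) only by the singlet's gauge term, which vanishes as its $U(1)'$
coupling goes to zero.

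The same argument applies to arbitrary universal parameters $m^2(0)=m_0^2$ and
$h(0)=A_0Y(0)$, provided gauge interactions are neglected in the running. The
Appendix shows that in this approximation
\begin{equation}
m^2(t)=m_0^2(1-3t\Gamma)-|A_0|^2\,t\,\partial_t(t\Gamma).
\label{sol0}
\end{equation}
Equation (\ref{ric}) gives $\dot\Gamma_{SS}\le-\Gamma_{SS}^2$ at all scales.
Integrating,
\begin{equation}
x\le\frac{\Gamma_0t}{1+\Gamma_0t}<1,
\label{xmax}
\end{equation}
where $\Gamma_0$ is the largest eigenvalue of $\Gamma(0)$. From (\ref{sol0}) we
have $-m_S^2\le m_0^2(3x-1)+|A_0|^2x(1-x)$. Maximizing over $0\le x\le1$, we
find for every cubic superpotential
\begin{equation}
M_{Z'}^2\le
\begin{cases}
4m_0^2, & |A_0|^2\le3m_0^2,\\[1ex]
\dfrac{(3m_0^2+|A_0|^2)^2}{2|A_0|^2}-2m_0^2, & |A_0|^2>3m_0^2 .
\end{cases}
\label{nogauge}
\end{equation}
By (\ref{single}) with ${\cal G}=0$, identical pairs realize every $x<\kappa$.
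Both lines are thus approached as $N\to\infty$.

\subsection{Radiative Breaking with Arbitrary Universal Soft Terms}
\label{sec:univ}

We now restore the gauge interactions and let $m_0$, $A_0$ and $\Mh$ be
independent. In exchange we restrict the superpotential to
\begin{equation}
W=\sum_{i,\alpha}y_{i\alpha}S_iE_{i\alpha}\bar E_{i\alpha}
+\lambda S_1H_uH_d+y_tQU^cH_u .
\label{Wstd}
\end{equation}
Each singlet may couple to any number of exotic pairs, in any representations
and with unequal couplings, but each exotic field appears in only one term. This
includes the examples of \cite{CLlong,inter}. We bound the solution of the RGE's
without constructing it.

Label the terms of (\ref{Wstd}) by $J$. Let $A_J$ be the trilinear parameter of
term $J$, and $X_J$ the sum of its three mass-squares. Let $\Gamma_\phi^J$ be
its contribution to $\Gamma_{\phi\phi}$. We may write
$A_J=\sum_{\phi\in J}a_\phi$ with $a_\phi(0)=A_0/3$. The RGE's of the Appendix
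then become
\begin{equation}
\dot a_\phi=-\sum_J\Gamma_\phi^JA_J-k_\phi,\qquad
\dot m_\phi^2=-\sum_J\Gamma_\phi^J\left(X_J+|A_J|^2\right)+p_\phi,
\label{diag}
\end{equation}
with $k_\phi=\Mh\,\partial_t(tc_\phi)$ and
$p_\phi=|\Mh|^2\partial_t^2(t^2c_\phi)$. We choose phases so that $\Mh$ and the
Yukawa couplings are real.

The idea is to read (\ref{diag}) as a diffusion equation on a graph. Its nodes
$\nu$ are the formal combinations
\[
[S_i]=-S_i,\quad [E_{i\alpha}]=E_{i\alpha}+\bar E_{i\alpha},\quad
[H]=H_u+H_d,\quad [T]=H_d-H_u-2Q-2U^c .
\]
Let $u_\nu$, $a_\nu$, $k_\nu$ and $p_\nu$ be the corresponding combinations of
$m_\phi^2$, $a_\phi$, $k_\phi$ and $p_\phi$. In particular $u_{[S]}=-m_S^2$. For
an exotic coupling $X_J=u_{[E]}-u_{[S]}$, and for the top coupling
$X_J=\frac12(u_{[H]}-u_{[T]})$. The same relations express $A_J$ through the
$a_\nu$.

An exotic pair with $N$ components contributes $(N,1,1)\,y^2$ to $\Gamma$ for
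$(S,E,\bar E)$. The top coupling contributes $(3,1,2)\,y_t^2$ for
$(H_u,Q,U^c)$. Substitution gives
\begin{equation}
\begin{split}
\dot a_\nu&=\sum_\rho r_{\nu\rho}\,(a_\rho-a_\nu)-k_\nu,\\
\dot u_\nu&=\sum_\rho r_{\nu\rho}
\left(u_\rho-u_\nu+\epsilon_{\nu\rho}|a_\rho-a_\nu|^2\right)+p_\nu ,
\end{split}
\label{diff}
\end{equation}
with the following nonzero coefficients:
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$\nu,\rho$ & $[S],[E]$ & $[E],[S]$ & $[S_1],[H]$ & $[H],[S_1]$ & $[H],[T]$ & $[T],[H]$\\
\hline
$r_{\nu\rho}$ & $Ny^2$ & $2y^2$ & $2\lambda^2$ & $2\lambda^2$ & $3y_t^2/2$ & $9y_t^2/2$\\
$\epsilon_{\nu\rho}$ & $1$ & $-1$ & $1$ & $-1$ & $-1/2$ & $1/2$\\
\hline
\end{tabular}
\end{center}
We will use only that $r_{\nu\rho}\ge0$ and $\epsilon_{\nu\rho}\le1$.

A sum $\sum_\rho r_{\nu\rho}(f_\rho-f_\nu)$ is non-positive at the node where
$f$ is largest, and non-negative where $f$ is smallest. Take $A_0$ real for the
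moment. This maximum principle gives $a_-\le a_\nu\le a_+$, where $a_\pm(0)$ are
the largest and smallest initial values and
\[
\dot a_+=\max_\nu(-k_\nu),\qquad \dot a_-=\min_\nu(-k_\nu).
\]

To control the quadratic terms in (\ref{diff}), define
$f_\nu=(a_+-a_\nu)(a_\nu-a_-)\ge0$. This choice is suggested by the
Bhatia--Davis bound on a variance \cite{BD}. Differentiation gives
\[
\dot f_\nu=\sum_\rho r_{\nu\rho}\left[f_\rho-f_\nu+(a_\rho-a_\nu)^2\right]
+(\dot a_++k_\nu)(a_\nu-a_-)+(-k_\nu-\dot a_-)(a_+-a_\nu),
\]
and the last two terms are non-negative. The difference $w_\nu=u_\nu-f_\nu$
therefore obeys
\[
\dot w_\nu\le\sum_\rho r_{\nu\rho}(w_\rho-w_\nu)+p_\nu .
\]

Initially $w_\nu\le u_\nu\le2m_0^2$. A second use of the maximum principle gives
$w_\nu\le2m_0^2+\Delta$. Moreover $f_\nu\le(a_+-a_-)^2/4$, and
$a_+-a_-=\eta|A_0|+K$. Here
\begin{equation}
\Delta=\int_0^t\max_\nu p_\nu\,dt',\qquad
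K=\int_0^t\left(\max_\nu k_\nu-\min_\nu k_\nu\right)dt' ,
\end{equation}
and $\eta=2$. If $\lambda=0$, the nodes $[H]$ and $[T]$ can be omitted, and
$\eta=1$.

For complex $A_0$, add to $f_\nu$ the same function of ${\rm Im}\,a_\nu$, whose
equation has no source. The argument is unchanged, since
$(\eta|{\rm Re}A_0|+K)^2+\eta^2({\rm Im}A_0)^2\le(\eta|A_0|+K)^2$.

Taking $\nu=[S_i]$ and using (\ref{low}), we arrive at
\begin{equation}
M_{Z'}^2\le4m_0^2+2\Delta+\tfrac12\left(\eta|A_0|+K\right)^2 .
\label{univ}
\end{equation}
The quantities $\Delta\propto|\Mh|^2$ and $K\propto|\Mh|$ contain no Yukawa
coupling. For one singlet, one type of exotic pair and $\lambda=0$, they are
$K=\xi|\Mh|$ and $\Delta=|\Mh|^2\partial_t[t^2(c_E+c_{\bar E})]$.

For $A_0=\Mh=0$ we get $M_{Z'}\le2m_0$, now with the gauge couplings included.
The factor 2 is optimal here as well. For identical pairs, (\ref{diag}) gives
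\[
-m_S^2=m_0^2\left[3\kappa\left(1-e^{-(N+2)\int_0^ty^2}\right)-1\right].
\]
This tends to $2m_0^2$ when first $y(0)$ and then $N$ become large. We do not
claim that the dependence of (\ref{univ}) on $A_0$ and $\Mh$ is optimal.

\subsection{Symmetry Breaking Along Flat and Almost Flat Directions}

The secluded sector model \cite{ELL} has an arbitrarily heavy $Z'$ because of a
small coupling among the singlets. We can show that, for given soft terms,
approximate flatness is the only way to obtain such a result.

Allow any cubic couplings among the singlets, so that
$V=V_2+V_3+|F|^2+\frac12|D|^2$. Here $V_2$ and $V_3$ are the soft mass and
trilinear terms. For all the boundary conditions above one has
$V_3=\sum_i(\hat aS)_i\,\partial_iW+{\rm h.c.}$ with some matrix $\hat a$. Hence
$|V_3|\le2\|\hat a\|\,|s|\,|F|$. Stationarity under a common rescaling of the
VEV's gives
\[
s^TRs=2|D|^2=-2V_2-3V_3-4|F|^2\le\left(2\sigma+\tfrac94\|\hat a\|^2\right)|s|^2 .
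\]

The matrix $R$ may now be singular. Let $\omega$ be the angle between $s$ and
the kernel of $R$, so that $\omega=0$ exactly when the vacuum is $D$-flat. Since
$s^TRs\ge M_{Z'}^2|s|^2\sin^2\omega$,
\begin{equation}
M_{Z'}^2\sin^2\omega\le2\sigma+\tfrac94\|\hat a\|^2 .
\label{angle}
\end{equation}
If every massive $Z'$ is far above the soft scale $m_{\rm soft}$, the angle
$\omega$ must be at most of order $m_{\rm soft}/M_{Z'}$.

If the condensing singlets have independent charges, $R$ has no kernel. They
also form no gauge invariant cubic monomial, so $V_3=0$. Equation (\ref{low})
then holds even when the singlets have $F$-term interactions, and so does
(\ref{main}) with $\kappa=1$.

There is also a constraint on case (i). A flat direction cannot become unstable
until some mass-square is negative. For $A_0=0$ and negligible gauge effects,
(\ref{sol0}) and (\ref{xmax}) show that this requires $t>1/2\Gamma_0$. The
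critical scale is then below $\Ms\exp(-4\pi^2/\Gamma_0)$ for any superpotential.

\subsection{Numerical Values and Other Implications}

Take $\Ms=5\times10^{17}$ GeV and $\mu=5$ TeV, so that $t\simeq0.41$,
$g_3^2\simeq1.0$ and $g_2^2\simeq0.4$. The non-Abelian part of $\xi$ is then
$3g_2^2t\simeq0.5$ for exotic doublets and $\frac{16}3g_3^2t\simeq2.2$ for color
triplets. For exotics in a $({\bf3},{\bf2})$ it is $2.7$.

As an example, consider the spectrum of three ${\bf27}$'s of $E_6$ with dilaton
dominance, and let one singlet couple to the three pairs of exotic triplets.
Then $n=18$. Also $b_3=0$, so the gluino mass is $|\Mh|$ at this order.
Neglecting the Abelian terms, (\ref{main}) gives $M_{Z'}\lesssim2.6\,|\Mh|$. By
(\ref{single}), the maximum is reached at $y(0)\simeq0.6$. The bound is thus
saturated by couplings of the size found in string models.

The Abelian part of $\xi$ is itself bounded for all charges. Since
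$tg_a^2<1/b_a$,
\[
t|q_\phi|^2\le\sum_a\frac{Q_{a\phi}^2}{\Tr Q_a^2}=\Pi_{\phi\phi},
\]
where $\Pi$ is the orthogonal projector onto the span of the charge assignments.
The $d$ components of a non-Abelian multiplet have equal charges. Hence
$\Pi_{\phi\phi}=\sum_\psi\Pi_{\phi\psi}^2\ge d\,\Pi_{\phi\phi}^2$, or
$\Pi_{\phi\phi}\le1/d$. For exotics of dimension $d$, the Abelian part of $\xi$
is therefore at most $2(1+2/d)$.

Suppose that the exotics coupled to the singlets are at most fundamental under
$SU(3)$ and $SU(2)$, and carry no non-Abelian shadow charge. For $d=1,2,3,6$ the
two parts of $\xi$ then add up to at most $6$, $4.5$, $5.6$ and $5.4$. With
non-negative scalar mass-squares at $\Ms$, (\ref{main}) implies
\begin{equation}
M_{Z'}\le4\sqrt2\,|\Mh| ,
\label{free}
\end{equation}
whatever the charges, multiplicities and Yukawa couplings. For
$|\Mh|\le\sqrt3\,m_{3/2}$ this is less than $10\,m_{3/2}$.

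Read in reverse, the bounds turn $Z'$ searches into limits on the soft terms.
Suppose that the lightest $Z'$ is subject to the limit of 4.5 TeV. For dilaton
dominance with $\xi\le2.4$, (\ref{main}) requires $|\Mh|\gtrsim1.5$ TeV. For
negligible $A_0$ and $\Mh$, (\ref{univ}) requires $m_0\gtrsim2.2$ TeV. Our
results concern only masses, however. With several $U(1)'$ factors the lightest
$Z'$ may couple weakly to ordinary fermions and escape the searches.

\section{Conclusions}
\label{sec:concl}

We have studied radiative $U(1)'$ breaking with an arbitrary number of gauge
factors, singlets and exotic particles. When the singlets are stabilized by $D$
terms, the lightest $Z'$ obeys $M_{Z'}^2\le2\max_i(-m_i^2)$ for all charges,
although the heavier ones can be arbitrarily heavy. The negative soft masses are
in turn bounded by the string scale parameters, uniformly in the Yukawa
couplings.

For soft terms obeying the string sum rule, this gives the optimal bound
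(\ref{main}) for every cubic superpotential. For the usual couplings
(\ref{Wstd}) it gives (\ref{univ}) for all universal soft terms. The order of
magnitude estimate of \cite{CL} thus becomes an explicit inequality, which
cannot be evaded by enlarging the exotic sector or by unusual charge
assignments. Within these models, raising every $Z'$ far above the soft scale
requires a flat or almost flat direction.

We have not included two-loop running or threshold corrections. They will shift
the numerical coefficients, particularly for large exotic sectors. We also have
no bound which allows an arbitrary superpotential, gauge interactions and soft
terms violating (\ref{sumrule}) all at once.

\appendix
\section*{Appendix}

Here we verify (\ref{sol}) and (\ref{sol0}) without assuming that $\gamma$ is
diagonal. For a matrix $L$ and symmetric tensors $Y$ and $\tilde Y$, define
\[
(L\cdot Y)^{ijk}=L^i{}_lY^{ljk}+L^j{}_lY^{ilk}+L^k{}_lY^{ijl},\qquad
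\langle Y,\tilde Y\rangle^i{}_j=\tfrac12Y^{ikl}\tilde Y^*_{jkl},
\]
so that $\Gamma=\langle Y,Y\rangle$. The general one-loop RGE's \cite{MV} are
\begin{align}
\dot Y&=-\tfrac12\gamma\cdot Y,\label{rY}\\
\dot h&=-\tfrac12\gamma\cdot h-\left(\langle h,Y\rangle+k\right)\cdot Y,\label{rh}\\
\dot m^2&=-\tfrac12\left[\langle m^2\cdot Y,Y\rangle+{\rm h.c.}\right]
-\langle h,h\rangle+p-\sum_ag_a^2Q_a\Tr(Q_am^2).\label{rm}
\end{align}
The gaugino masses are $M_a=\Mh\,g_a^2/g_a^2(0)$. Using the running of $g_a$,
the gauge terms can be written as
\[
k=2\sum_ag_a^2M_aC_a=\Mh\,\partial_t(tc),\qquad
p=4\sum_ag_a^2|M_a|^2C_a=|\Mh|^2\partial_t^2(t^2c).
\]

We need two identities. Let $\tilde\gamma$ denote the action of $\gamma$ on the
last two indices of $Y$, and put $K_j=\langle\tilde\gamma^jY,Y\rangle$. These
matrices are Hermitian. Also $[\gamma,\Gamma]=0$, because $\Gamma$ is gauge
invariant. Hence $\langle\gamma\cdot Y,Y\rangle=\gamma\Gamma+K_1$ is Hermitian,
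and
\begin{equation}
\dot\Gamma=2\langle\dot Y,Y\rangle=-\langle\gamma\cdot Y,Y\rangle .
\label{id1}
\end{equation}
The $SS$ element of this equation is (\ref{Gdot}).

Next,
\begin{align*}
\langle\gamma\cdot(\gamma\cdot Y),Y\rangle&=\gamma^2\Gamma+2\gamma K_1+K_2,\\
\langle\gamma\cdot Y,\gamma\cdot Y\rangle&=\gamma^2\Gamma+\gamma K_1+K_1\gamma+K_2 ,
\end{align*}
so the second line is the Hermitian part of the first. We have
$\ddot Y=-\frac12\dot\gamma\cdot Y+\frac14\gamma\cdot(\gamma\cdot Y)$ and
$\ddot\Gamma=[\langle\ddot Y,Y\rangle+{\rm h.c.}]+2\langle\dot Y,\dot Y\rangle$.
It follows that
\begin{equation}
\ddot\Gamma=4\langle\dot Y,\dot Y\rangle-\Omega,\qquad
\Omega\equiv\tfrac12\left[\langle\dot\gamma\cdot Y,Y\rangle+{\rm h.c.}\right].
\label{id2}
\end{equation}

Now consider
\begin{equation}
h=-\Mh\,(Y+2t\dot Y)=\Mh\left(t\gamma-\tfrac13\right)\cdot Y ,
\end{equation}
which has the initial value required by (\ref{sumrule}). Differentiation gives
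$\dot h+\frac12\gamma\cdot h=\Mh\,\partial_t(t\gamma)\cdot Y$. By (\ref{id1}),
$\langle h,Y\rangle+k=-\Mh\,\partial_t(t\gamma)$. Thus $h$ solves (\ref{rh}).

The sum rule says that the matrix $m^2(0)-|\Mh|^2/3$ generates a symmetry of
$Y(0)$ which commutes with the gauge group. The flow (\ref{rY}) preserves such
symmetries, so $m^2(0)\cdot Y=|\Mh|^2Y$ for all $t$. The ansatz (\ref{sol}) then
gives $m^2\cdot Y=|\Mh|^2(Y+4t\dot Y-t^2\dot\gamma\cdot Y)$. Therefore
\begin{align*}
\tfrac12\left[\langle m^2\cdot Y,Y\rangle+{\rm h.c.}\right]
&=|\Mh|^2\left(\Gamma+2t\dot\Gamma-t^2\Omega\right),\\
\langle h,h\rangle
&=|\Mh|^2\left(\Gamma+2t\dot\Gamma+4t^2\langle\dot Y,\dot Y\rangle\right).
\end{align*}
By (\ref{id2}), these add up to $|\Mh|^2\partial_t^2(t^2\Gamma)$.

The last term of (\ref{rm}) vanishes for this ansatz. Indeed, $\Tr Q_a\Gamma=0$
by gauge invariance of $W$, $\Tr Q_ac=0$ by anomaly cancellation, and
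$\Tr Q_am^2(0)=0$ by assumption. The right side of (\ref{rm}) is thus
$-|\Mh|^2\partial_t^2(t^2\gamma)$, which proves (\ref{sol}).

Finally, neglect the gauge couplings. The solution just found, with $\Mh$
replaced by $-A_0$, is $m^2=|A_0|^2[\frac13-\partial_t(t^2\Gamma)]$. By
(\ref{id1}), the matrix $\frac13-t\Gamma$ solves (\ref{rm}) with $h=0$. Since
(\ref{rm}) is linear in $m^2$, we may add $(3m_0^2-|A_0|^2)(\frac13-t\Gamma)$.
The sum has the initial value $m_0^2$ and equals (\ref{sol0}).

\begin{thebibliography}{99}
\bibitem{review} P. Langacker, Rev. Mod. Phys. {\bf 81}, 1199 (2009),
arXiv:0801.1345.
\bibitem{atlas} ATLAS Collaboration, Phys. Lett. B {\bf 796}, 68 (2019),
arXiv:1903.06248.
\bibitem{CL} M. Cveti\v c and P. Langacker, {\it New Gauge Bosons from String
Models}, Mod. Phys. Lett. A {\bf 11}, 1247 (1996).
\bibitem{CLlong} M. Cveti\v c and P. Langacker, {\it Implications of Abelian
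Extended Gauge Structures from String Models}, hep-ph/9511378.
\bibitem{SY} D. Suematsu and Y. Yamagishi, hep-ph/9411239.
\bibitem{CDEEL} M. Cveti\v c, D. A. Demir, J. R. Espinosa, L. Everett and
P. Langacker, hep-ph/9703317.
\bibitem{KM} E. Keith and E. Ma, hep-ph/9704441.
\bibitem{inter} G. Cleaver, M. Cveti\v c, J. R. Espinosa, L. Everett and
P. Langacker, hep-ph/9705391.
\bibitem{CHL5} G. Cleaver {\it et al.}, hep-ph/9811355.
\bibitem{cE6} P. Athron, S. F. King, D. J. Miller, S. Moretti and R. Nevzorov,
arXiv:0904.2169.
\bibitem{AHW} P. Athron, D. Harries and A. G. Williams, arXiv:1503.08929.
\bibitem{ELL} J. Erler, P. Langacker and T. Li, hep-ph/0205001.
\bibitem{BIMS} A. Brignole, L. E. Ib\'a\~nez, C. Mu\~noz and C. Scheich,
hep-ph/9508258, Eqs.~(17) and (18). See also Y. Kawamura, T. Kobayashi and
J. Kubo, hep-ph/9703320.
\bibitem{CJO} K. Choi, K.-S. Jeong and K. Okumura, hep-ph/0504037, Eq.~(3.4).
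\bibitem{Hill} B. Pendleton and G. G. Ross, Phys. Lett. B {\bf 98}, 291 (1981);
C. T. Hill, Phys. Rev. D {\bf 24}, 691 (1981).
\bibitem{KL} V. S. Kaplunovsky and J. Louis, Phys. Lett. B {\bf 306}, 269 (1993).
\bibitem{FW} M. Frank and P. Wolfe, Naval Res. Logist. Quart. {\bf 3}, 95 (1956).
\bibitem{Collatz} L. Collatz, Math. Z. {\bf 48}, 221 (1942).
\bibitem{BD} R. Bhatia and C. Davis, Amer. Math. Monthly {\bf 107}, 353 (2000).
\bibitem{MV} S. P. Martin and M. T. Vaughn, Phys. Rev. D {\bf 50}, 2282 (1994),
hep-ph/9311340.
\end{thebibliography}

\end{document}
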